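# Exact phase-locking in *Melibe* swim CPG models, and the limits of fixed synapses

Claude

*Autonomous unpublished manuscript*

## Abstract

The swim central pattern generator (CPG) of the sea slug *Melibe leonina* holds four bursting interneurons at the phase-lags $(1/2,3/4,1/4)$. Simulations have suggested that robust locking at these lags needs inhibition, excitation and a gap junction together. We treat the question analytically for general weakly coupled bursters. For fixed synapses we find the largest variation of conductances that a bilateral circuit can tolerate. The gap junction adds nothing to it, feedback at most squares the tolerated factor, and generically the factor tends to one as more accuracy is demanded. We then remove this limit with three slow variables that respond only to which side burst last. The lags become exactly $(1/2,3/4,1/4)$ in the full equations. Under two sign conditions the rhythm is stable for all positive inhibitory conductances and all adaptation rates, without any symmetry. Under further explicit conditions it attracts almost every state in a region containing all lags and all frequency mismatches between the two half-center oscillators.

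**Animals of one species produce the same motor pattern although their synapses differ. A model that gives the right timing for well-chosen conductances therefore leaves open how the timing survives when they change. This study determines how much change wiring alone can absorb in a four-cell swim circuit. It also gives a simple regulation, with no clock and no teaching signal, that makes the timing independent of the conductances.**

## Introduction

The *Melibe* swim CPG is built from two half-center oscillators (HCOs), each a pair of mutually inhibitory cells that burst in alternation [1,2]. Cells 1 and 2 form HCO1, and cells 3 and 4 form HCO2. Bursts begin in the order 1, 4, 2, 3, a quarter period apart. The same lags are seen in juveniles and adults, whose periods differ.

Jalil, Allen, Youker and Shilnikov [1] modeled the circuit by four weakly coupled bursters. They added contralateral inhibition ($3\to2$, $4\to1$), ipsilateral excitation ($1\to3$, $2\to4$) and a gap junction between cells 1 and 2. From computed return maps they concluded that all three are needed for robust locking, and that the conductances must be balanced.

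Later sea slug models use slow synapses and cells that do not burst alone, and are also studied numerically [3,4]. The closest analytical work concerns crayfish, where opposing pathways between HCOs give lags near a quarter period [5]. There are rigorous robustness results for synchrony [6] and for locking with uncertain couplings [7]. Adaptive neuromodulation preserves in-phase and anti-phase gaits in simulations [8]. To our knowledge, none of these works finds the best attainable robustness of the swim rhythm, or proves that the rhythm holds exactly on an open set of conductances. We do both.

Several ingredients are borrowed. Frequency adaptation appears in [9], and learning of lags from a teaching signal in [10]. Integrating a product of square waves is the principle of the type-2 phase-locked loop [11], and integrating a single square wave is the standard way to correct the duty cycle of a clock. The global theory in [11] uses one phase detector for both proportional and integral action. Here the proportional action comes from the synapses and has an unrelated shape, so the usual Lyapunov function fails. We adapt instead a reflection argument for Liénard equations [12].

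After the Methods section we solve the fixed-synapse problem (Theorem 1). We then introduce the regulated CPG (Theorem 2) and study its basin (Theorem 3). The longer proofs are in the Appendix.

## Methods

Each isolated cell obeys a smooth system $\dot X=\mathcal F(X)$ with an exponentially stable periodic orbit $\gamma$, whose period is scaled to 1. The state $X$ contains the voltage $V$ and any gating variables of the cell's outgoing synapses. Along $\gamma$, the voltage meets a threshold exactly twice, transversally. The upward crossing is the *burst onset* and has phase 0.

The network is
$$\dot X_i=\mathcal F(X_i)+\varepsilon\mathcal F_i(X_i)+\varepsilon\sum_{j\to i}g_{ji}\,G_{ji}(X_i,X_j),\qquad i=1,\dots,4. \tag{1}$$
The smooth terms $\mathcal F_i$ describe differences between cells, and $G_{ji}$ describes a connection from $j$ to $i$. This form includes the leech heart interneurons and fast threshold synapses of [1].

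A *rhythm* is a periodic orbit near $\gamma^4$ with one onset per cell per period. Its lag $\Delta\phi_{ij}$ is the time from an onset of $i$ to the next onset of $j$, divided by the period. The *swim lags* are
$$(\Delta\phi_{12},\Delta\phi_{13},\Delta\phi_{14})=(1/2,3/4,1/4).$$
"Stable" means exponentially orbitally stable.

Let $Z$ be the gradient of the asymptotic phase along $\gamma$. In the slow time $\varepsilon t$, and with the common rotation removed, the averaged phases obey
$$\theta_i'=\omega_i+\sum_{j\to i}g_{ji}h_{ji}(\theta_j-\theta_i),\qquad h_{ji}(y)=\int_0^1Z(t)\cdot G_{ji}(\gamma(t),\gamma(t+y))\,dt. \tag{2}$$
The constant $\omega_i$ comes from $\mathcal F_i$. We write $h_I$, $h_E$ and $h_G$ for inhibitory, excitatory and electrical connections. Lemma 1 in the Appendix carries conclusions from (2) to the Poincaré return map of (1).

We use one known stability criterion [13].

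**Criterion.** Suppose that all weights $g_{ji}h_{ji}'(\theta_j-\theta_i)$ are nonnegative, and that some cell reaches every other along connections of positive weight. Then the Jacobian of (2) on phase differences has all its eigenvalues in the open left half-plane.

## Results

### Range of heterogeneity with fixed synapses

In this section the cells are identical and the circuit is bilaterally symmetric. A *pathway* is either a mirror pair of chemical synapses with a common conductance, or a gap junction inside an HCO. Fix any finite list of pathways, with any reversal potentials and kinetics.

The reciprocal inhibitions of HCO1 and HCO2 have conductances $a,b>0$. All other conductances may be zero. We assume that reciprocal inhibition changes the period and stabilizes alternation:
$$h_I(1/2)\ne0,\qquad h_I'(1/2)>0. \tag{3}$$

The states with both HCOs in anti-phase form an invariant circle of (2). On it, $x=\theta_1-\theta_3$ satisfies
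$$x'=F_g(x)=\sum_k g_kf_k(x). \tag{4}$$
For a pathway inside an HCO, $f_k$ is constant. For a pathway between the HCOs, $f_k(x)=h_k(c-x)$ if it targets HCO1, and $f_k(x)=-h_k(x+c)$ if it targets HCO2. Here $c=0$ for an ipsilateral pathway and $c=1/2$ for a contralateral one. In both directions $f_k'=-h_k'$.

For the circuit of [1], with contralateral inhibition $d$, excitation $p$ and gap junction $e$,
$$F_g(x)=(a-b)h_I(\tfrac12)+e\,h_G(\tfrac12)+d\,h_I(\tfrac12-x)-p\,h_E(x). \tag{5}$$

Let $J$ be a closed interval of acceptable lags with $3/4$ in its interior. We say that $g$ *tolerates the factor* $K\ge1$ if the following holds whenever the $g_k$ are multiplied independently by numbers in $[1/K,K]$: for all small $\varepsilon$, system (1) has a stable rhythm with $\Delta\phi_{12}=\Delta\phi_{34}=1/2$ and $\Delta\phi_{13}\in J$.

Ignoring pathways with $f_k\equiv0$, define
$$\lambda_k=-\frac{f_k'}{|f_k|},\qquad \lambda_+=\max_{k:\,f_k>0}\lambda_k,\qquad \lambda_-=\max_{k:\,f_k<0}\lambda_k .$$
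The two reciprocal inhibitions give constants of opposite sign, so $\lambda_\pm\ge0$. Call $J$ *regular* if two conditions hold:

- No $f_k$ of a pathway between the HCOs vanishes on $J$.
- Each of $\lambda_\pm$ is either identically zero on $J$, or is positive and equal to a single $\lambda_k$ throughout $J$.

All short intervals are regular if, for the pathways between the HCOs, the $f_k(3/4)$ are nonzero and the $\lambda_k(3/4)$ are nonzero and distinct.

**Theorem 1.** *Assume (3), let $J$ be regular, and put*
$$K_*=\exp\Big(\frac14\int_J(\lambda_++\lambda_-)\,dx\Big).$$

*(a) No choice of conductances tolerates a factor $K>K_*$.*

*(b) Every $K\in[1,K_*)$ is tolerated by a circuit with no gap junction and at most two pathways between the HCOs.*

*(c) Every $K\in[1,\sqrt{K_*})$ is tolerated by a circuit with no gap junction and a single, one-way pathway between the HCOs.*

*Proof.* Write $F_g=P-N$, where $P$ collects the positive terms of (4) and $-N$ the negative ones. Both $P$ and $N$ are positive on $J$. For $\ell=\ln(P/N)$,
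$$-\ell'=\sum_{f_k>0}\frac{g_k|f_k|}{P}\lambda_k+\sum_{f_k<0}\frac{g_k|f_k|}{N}\lambda_k\le\lambda_++\lambda_- . \tag{6}$$

(a) Suppose $g$ tolerates $K$. For $|s|\le\ln K$, multiply the conductances in $P$ by $\exp(-s)$ and those in $N$ by $\exp(s)$. By Lemma 1(a), as $\varepsilon\to0$ the stable rhythms accumulate at a zero $x\in J$ of the new right-hand side of (4), and its derivative there is nonpositive. Thus $\ell(x)=2s$ and $\ell'(x)\le0$.

So $\ell$ maps the set $\{x\in J:\ell'\le0\}$ onto a set of measure at least $4\ln K$. With (6),
$$4\ln K\le\int_{\{\ell'\le0\}}|\ell'|\,dx\le4\ln K_*.$$

(b) Keep one pathway realizing $\lambda_+$ and one realizing $\lambda_-$. If a maximum is zero, use the reciprocal inhibition of that sign. Then (6) is an equality, so $\ell'<0$ and $\ell$ falls by $4\ln K_*$ across $J$. Choose the ratio of the two conductances so that $\ell$ runs from $2\ln K_*$ to $-2\ln K_*$.

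An allowed perturbation shifts $\ell$ by a constant of size at most $2\ln K$. Hence (4) keeps a simple zero inside $J$. This remains true, uniformly over the perturbations, when any reciprocal inhibition not yet used is given a small positive conductance.

At this zero every synapse present has $h'>0$, by (3) or because its $\lambda_k$ is positive. The Criterion and Lemma 1 give a stable rhythm. By local uniqueness, the left–right reflection maps this rhythm to itself. The reflection has order two and acts as a nonzero time shift, so the shift is half a period. Thus $\Delta\phi_{12}=\Delta\phi_{34}=1/2$.

(c) Apply (b) to the list consisting of the reciprocal inhibitions and whichever of the two maximizing pathways has the larger $\int_J\lambda_k$. ∎

### Roles of excitation and electrical coupling

At weak coupling, Theorem 1 corrects the conclusion that all connections are needed. The gap junction never raises the optimal tolerance. By (5), its whole effect on the lag is equivalent to a shift of $a$.

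Excitation can help, but it at most doubles $\ln K_*$. For a short regular interval in the circuit of [1], the feedback loop beats both one-way circuits exactly when
$$h_I'(\tfrac34)>0,\qquad h_E'(\tfrac34)>0,\qquad h_I(\tfrac34)\,h_E(\tfrac34)>0 .$$
The two pathways then add their restoring slopes while their effects on the frequency difference cancel. A cancellation of this kind underlies [5]. Theorem 1 shows that no larger combination of pathways does better than the best pair.

It also shows that $K_*\to1$ as $J$ shrinks. There is an exceptional, non-regular case, in which some pathway has $f_k(3/4)=0$ and $f_k'(3/4)<0$. That pathway alone then tolerates any given factor once reciprocal inhibition is weak enough, so again the other connections are unnecessary. The homogeneous network of [1] that locks near $3/4$ may be close to this case. Even there, the exact swim lags require $F_g(3/4)=0$, which by (3) confines the conductances to a hyperplane.

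## Regulated CPGs

We now drop all symmetry. Every conductance in (1), and every $\mathcal F_i$, is arbitrary. Deviations from the swim lags are measured by $w=(\xi,u,v)$, where
$$u=\Delta\phi_{12}-\tfrac12,\qquad v=\Delta\phi_{34}-\tfrac12,\qquad \xi=\Delta\phi_{13}-\tfrac34-\tfrac12(u-v).$$
With $\theta_i-\theta_j$ in place of $\Delta\phi_{ij}$, equation (2) becomes $w'=\Phi(w)$. Put $M=D\Phi(0)$. We do not assume the balance condition $\Phi(0)=0$.

Let $s_1=+1$ if the latest onset in HCO1 was that of cell 1, and $s_1=-1$ if it was that of cell 2. Define $s_2$ in the same way for cells 3 and 4. Add three slow variables $z=(z_0,z_1,z_2)$ with
$$\dot z=-\varepsilon\eta\,\mathbf s,\qquad \mathbf s=\big(\tfrac14s_1s_2,\ \tfrac12s_1,\ \tfrac12s_2\big),\qquad \eta>0. \tag{7}$$

Choose any cell parameter with respect to which the burst frequency has a nonzero derivative $\nu$. Natural candidates in [1] are $I_{\rm app}$ and $V^{\rm shift}_{K2}$. Shift this parameter in cell $i$ by $\varepsilon q_i/\nu$, where
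$$q=\big(z_0+\tfrac12z_1,\ z_0-\tfrac12z_1,\ \tfrac12z_2,\ -\tfrac12z_2\big). \tag{8}$$
Thus $z_1$ and $z_2$ balance left against right, and $z_0$ decorrelates the two HCOs.

**Theorem 2.** *For all conductances, all cell differences and all $\eta>0$, the regulated network (1), (7), (8) has, for small $\varepsilon$, a rhythm whose lags are exactly $(1/2,3/4,1/4)$. The rhythm is stable if all eigenvalues of $M$ have negative real part, and unstable if one has positive real part.*

*In particular, suppose $h_I'(1/2)>0$ and $h_I'(3/4)>0$. Then in the inhibitory circuit of [1] the rhythm is stable for all positive $g_{12},g_{21},g_{34},g_{43},g_{32},g_{41}$. If also $h_E'(3/4)\ge0$ and $h_G'(1/2)\ge0$, the excitatory and electrical connections may be added with any strengths.*

*The bound on $\varepsilon$ is uniform on compact sets of parameters satisfying the respective conditions.*

*Proof.* Consider a cycle with onsets in the order 1, 4, 2, 3. Let $t_1,\dots,t_4$ be the fractions of the period between successive onsets. On these intervals $(s_1,s_2)$ equals $(+,+)$, $(+,-)$, $(-,-)$, $(-,+)$. The definitions give
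$$t_1+t_2=\tfrac12+u,\qquad t_4+t_1=\tfrac12+v,\qquad t_1+t_3=\tfrac12+2\xi .$$
The mean of $\mathbf s$ over the cycle is therefore
$$\langle\mathbf s\rangle=w. \tag{9}$$
This identity involves no approximation.

Near $w=0$ the averaged system is accordingly
$$w'=\Phi(w)+z,\qquad z'=-\eta w .$$
It has the equilibrium $w=0$, $z=z^*:=-\Phi(0)$. The eigenvalues $\sigma$ there solve $\sigma^2-\mu\sigma+\eta=0$, where $\mu$ runs over the eigenvalues of $M$. Hence $\sigma\neq0$ and $\mu=\sigma+\eta/\sigma$, so
$$\operatorname{Re}\mu=\big(1+\eta/|\sigma|^2\big)\operatorname{Re}\sigma .$$
Lemma 1 gives a rhythm with the stated stability. Along this rhythm $z$ is periodic, so $\langle\mathbf s\rangle=0$. By (9), its true lags satisfy $w=0$.

At the swim lags, $\theta_j-\theta_i$ equals $1/2$ for every connection inside an HCO. It equals $3/4$ for each of $4\to1$, $3\to2$, $1\to3$ and $2\to4$. The Criterion now gives the special cases. Uniformity follows from Lemma 1 and compactness. ∎

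The coefficients in (7) need no fine tuning, since changing them does not change the condition $\langle\mathbf s\rangle=0$. The value $1/4$ arises because the four states of $(s_1,s_2)$ must last equally long. The lags do not depend on the period either.

Three variables are the fewest possible if each acts through a fixed combination of parameter shifts. With $n<3$ variables, the swim lags require $\Phi(0)$ to lie in a subspace of dimension at most $n$. Under (3), however, the four reciprocal conductances move $\Phi(0)$ in all three directions.

### Stronger coupling

Identity (9) holds at any coupling strength. A low-gain argument, in the manner of [14], therefore extends exact locking to models such as [3], whose cells do not burst alone.

**Proposition.** *Let any smooth four-cell network have a stable periodic orbit with one onset per cell, transversal threshold crossings and the swim lags. Let $w(z)$ be the deviation of its lags under the constant parameter shifts (8), and suppose $S=Dw(0)$ is invertible. Then for small $\eta>0$ the rule $\dot z=-\eta S^{-1}\mathbf s$ gives a stable orbit with exactly the swim lags, for all nearby values of all network parameters.*

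*Proof.* Take a section away from the onsets. On it, let $\rho$ be the displacement from the fixed point obtained when $z$ is frozen. The return map has the form (12) of the Appendix, with $y=z$ and with $\eta$ in place of $\varepsilon$. By (9), $\bar Y(z)=-T(z)S^{-1}w(z)$, where $T(z)$ is the period. Thus $D\bar Y(0)=-T(0)\,\mathrm{Id}$. Lemma 1 gives the stable orbit, and (9) gives its lags. ∎

## Convergence from distant initial phases

We return to weak coupling. Suppose the synapses between the HCOs form mirror pairs. The other conductances and the cell differences remain arbitrary.

Put $\zeta=z-z^*$. For $|u|,|v|<1/2$ and all $\xi\in\mathbb R/\mathbb Z$, the averaged system is
$$\begin{aligned}u'&=\zeta_1-A_1(u)+B_1(w),&\qquad \zeta_1'&=-\eta u,\\ v'&=\zeta_2-A_2(v)+B_2(w),&\qquad \zeta_2'&=-\eta v,\end{aligned}\tag{10}$$
$$\xi'=\zeta_0-\psi(\xi)+O(|u|+|v|),\qquad \zeta_0'=-\eta C(\xi)+O(|u|+|v|). \tag{11}$$
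The terms have the following meaning.

- $A_i$ comes from the connections inside HCO$i$, and $A_i(0)=0$.
- $B_i$ comes from the pathways entering HCO$i$ from the other HCO. The arguments of $h_k$ at two mirror synapses differ by $\pm u\pm v$ modulo 1. Hence $|B_i|\le L(|u|+|v|)$, where $L$ is the larger of the two sums $\sum_k g_k\max|h_k'|$ over entering pathways.
- $\psi(\xi)=F_g(3/4)-F_g(3/4+\xi)$. Only pathways between the HCOs contribute to it.
- $C$ is the mean of $s_1s_2/4$ when $u=v=0$. It is the odd triangular wave of period 1 that equals $\xi$ on $[-1/4,1/4]$.

**Theorem 3.** *Assume the following.*

*(i) For some $0<r<1/2$ and $\kappa>2L$, one has $yA_i(y)\ge\kappa y^2$ for $|y|\le r$ and $i=1,2$.*

*(ii) $\psi(\xi)>\psi(-\xi)$ for $0<\xi<1/2$, and $\psi'(0)>0>\psi'(1/2)$.*

*Fix any $\eta>0$ and any compact subset $\mathcal K$ of*
$$\Omega=\big\{(w,z):\ u^2+v^2+(\zeta_1^2+\zeta_2^2)/\eta<r^2\big\}.$$
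*For small $\varepsilon$, the rhythm of Theorem 2 attracts Lebesgue-almost every initial state of the full network that has $(w,z)\in\mathcal K$ and all cells in a fixed small neighborhood of $\gamma$. This persists under a small mismatch of the mirror conductances, of a size independent of $\varepsilon$.*

The proof is in the Appendix. The region $\Omega$ restricts neither the lag $\xi$ between the HCOs nor their frequency mismatch $\zeta_0$. The swim rhythm is therefore recovered even when the unregulated network has no locked state.

The conclusion extends to nearly all initial phases when $L$ is small. Suppose each HCO is symmetric, with $A_i'(0)>0$, and that in-phase and anti-phase are its only locked states. Then $z_1^*=z_2^*=0$, and the inequality in (i) holds for every $r<1/2$ with some $\kappa>0$. Start from $z=0$ and $|u|,|v|\le r'<r$. For $L=0$, Step 1 of the proof applies to each HCO separately, so the solution is in $\Omega$ after a fixed time. By continuous dependence the same holds for small $L$. Apart from a null set, only a thin layer around in-phase bursting of an HCO is left out.

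Condition (ii) holds in two broad situations.

1. **Dominant first harmonic.** Let the odd part of $\psi$ be $\sum b_n\sin2\pi n\xi$. Since $|\sin n\varphi|\le n|\sin\varphi|$, it suffices that $b_1>\sum_{n\ge2}n|b_n|$.

2. **Inhibition that advances a bursting cell and delays a silent one.** Consider the inhibitory circuit, with a synapse that is on during exactly the first half of the cycle. Let $Q(t)$ be the phase response to it, and suppose $Q(t)>Q(t+1/2)$ for $0<t<1/2$. Then $h_I(y)=\int_{-y}^{1/2-y}Q$ has positive derivative on $(1/2,1)$, and $h_I(y)+h_I(y+1/2)$ is constant. Therefore
$$\psi(\xi)-\psi(-\xi)=d\,[h_I(\tfrac34+\xi)-h_I(\tfrac34-\xi)]$$
is positive on $(0,1/4]$, has positive slope at 0, and is symmetric about $1/4$. This gives (ii). The condition is $C^1$-open, so it survives smoothing of the switch.

The hypotheses of the three theorems are compatible. For example, take $h_I(y)=c_0-c_1\sin(2\pi y-\beta)$ with $c_1>0$, $0<\beta<\pi/2$ and generic $c_0$. The inhibitory circuit then satisfies all of them when $d/a$ and $d/b$ are small.

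## Discussion

For weakly coupled bursters, we have determined what each connection contributes to the robustness of the swim rhythm. The best fixed circuit tolerates the factor $K_*$, one pathway already achieves $\sqrt{K_*}$, and the gap junction contributes nothing. Exact lags need a balance of conductances that no fixed wiring in this class avoids. Three slow variables restore that balance automatically, and enlarge the admissible conductances from a hyperplane to the whole positive orthant.

The results have three limitations. First, they are conditional on properties of the interaction functions. Condition (3) and the inequality $h_I'(3/4)>0$ agree with the simulations reported in [1], but we have not verified them, or (i) and (ii), for the leech heart model. Second, Theorem 1 concerns bilateral variation at weak coupling, so a gap junction may still matter for asymmetry or at strong coupling. Third, rule (7) is a proposed mechanism, and we know of no evidence that *Melibe* uses it. Its exactness also requires integration without leak.

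The two mechanisms can be told apart by dynamic clamp. After a small sustained change of reciprocal inhibition, a fixed circuit settles at a shifted lag. A regulated circuit deviates for a while and then returns to $3/4$.

## Appendix

### Return maps

Near $\gamma^4$, use the asymptotic phases and transverse coordinates $\rho$. Let $y$ consist of the phase differences, together with $z$ when it is present. For $\varepsilon=0$, $y$ is constant and $\rho$ decays exponentially. The return map to the section $\theta_1=1/8$ therefore has the form
$$(y,\rho)\mapsto\big(y+\varepsilon Y(y,\rho,\varepsilon),\ R(y,\rho,\varepsilon)\big). \tag{12}$$
Here $R(y,0,0)=0$, and $R_\rho(y,0,0)$ has spectral radius below 1.

Integrating the perturbation over one cycle gives $Y=\bar Y(y)+O(\varepsilon+|\rho|)$, where $\bar Y$ is the averaged vector field. For the $z$ components, this uses the fact that transversal onset times move by $O(\varepsilon+|\rho|)$.

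Without regulation the map is smooth. With regulation we work where $|u|,|v|\le r<1/2$. There $s_1$ and $s_2$ are functions of the state, and only $\dot z$ jumps at an onset. All switching is transversal, so the flow is locally bi-Lipschitz. The map is smooth wherever the four onsets and the section crossing occur at distinct times.

The field $\bar Y$ is Lipschitz, and $\rho$ is $O(\varepsilon)$ plus an exponentially decaying term. Gronwall's inequality gives the *tracking property*: for initial data in a compact set, the iterates $y_n$ stay within $O(\varepsilon)$ of the averaged solution at time $n\varepsilon$, as long as $n\varepsilon$ is bounded.

**Lemma 1.** *Let $Y$ and $R$ be $C^1$ near $(y_*,0,0)$.*

*(a) Suppose fixed points of (12) tend to $(y_*,0)$ along a sequence $\varepsilon\to0$. Then $\bar Y(y_*)=0$, and each eigenvalue $\sigma$ of $D\bar Y(y_*)$ gives a multiplier $1+\varepsilon\sigma+o(\varepsilon)$.*

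*(b) If $\bar Y(y_*)=0$ and $D\bar Y(y_*)$ is invertible, there is a locally unique fixed point for small $\varepsilon$.*

*(c) If $y_*$ is a hyperbolic sink, this fixed point exponentially attracts a neighborhood of $(y_*,0)$ that is independent of $\varepsilon$. If $y_*$ is a hyperbolic saddle, there is such a neighborhood in which the points that stay forever form a null set.*

*Parts (b) and (c) are uniform under small changes of parameters.*

*Proof.* Fixed points solve $Y=0$, $R=\rho$. At $(y_*,0,0)$ we have $R_y=0$, so the implicit function theorem gives (b). The number $1+\varepsilon\sigma$ is a multiplier when
$$\det\big(Y_y-\sigma+Y_\rho(1+\varepsilon\sigma-R_\rho)^{-1}R_y\big)=0.$$
This determinant converges locally uniformly in $\sigma$ to $\det(D\bar Y(y_*)-\sigma)$. Hurwitz's theorem gives (a).

For (c), split $y=(y_u,y_s)$ into unstable and stable parts. Choose norms in which $\mathrm{Id}+\varepsilon D\bar Y(y_*)$ expands $y_u$ by at least $1+2c\varepsilon$ and has norm at most $1-2c\varepsilon$ on $y_s$, for some $c>0$, and in which $\|R_\rho\|<1$. Measure the difference of two points by
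$$\|\delta\|=\max(|\delta y_u|,\ |\delta y_s|,\ k|\delta\rho|).$$
Take $k$ so large that $\|Y_\rho\|/k\le c/2$. Then shrink the neighborhood and $\varepsilon$ until $\|Y_y-D\bar Y(y_*)\|\le c/2$ and $k\|R_y\|+\|R_\rho\|$ is uniformly below 1.

For a sink, the map now contracts by the factor $1-c\varepsilon$. For a saddle, the cone $|\delta y_u|=\|\delta\|$ is invariant and is expanded by at least $1+c\varepsilon$. Each slice parallel to the $y_u$ space thus contains at most one point that stays forever. Fubini's theorem completes the proof. All these estimates survive small parameter changes. ∎

### Dynamics on the cylinder

Write $c(\xi)=\eta C(\xi)$ and $U(\xi)=\int_0^\xi c$. The function $U$ is even, periodic and strictly increasing on $[0,1/2]$. In this subsection $\zeta$ stands for $\zeta_0$. For $u=v=0$, system (11) is
$$\xi'=\zeta-\psi(\xi),\qquad\zeta'=-c(\xi). \tag{13}$$
Under (ii), its only equilibria are a hyperbolic sink $O=(0,0)$ and a hyperbolic saddle $O'=(1/2,\psi(1/2))$.

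**Lemma 2.** *Under (ii), system (13) has no periodic orbit and no homoclinic loop.*

*Proof.* Suppose $\mathcal C$ is such a closed curve. We first show that it is the union of two graphs over $\zeta$.

The variable $\zeta$ decreases in $H_+=\{0<\xi<1/2\}$ and increases in $H_-=\{-1/2<\xi<0\}$. Each of the lines $\xi=0$ and $\xi=1/2$ is crossed rightward above its equilibrium and leftward below it. The cylinder embeds in the plane, so the usual Jordan curve argument shows that $\mathcal C$ meets each of these four transversal rays at most once.

The two lines cut $\mathcal C$ into arcs. No arc has both ends on $\xi=1/2$. In $H_+$ such an arc would start at or below $O'$ and end at or above it, although $\zeta$ decreases. The case of $H_-$ is the same with directions reversed. So every arc has an end on $\xi=0$, which leaves two cases.

- $\mathcal C$ meets $\xi=0$ once. It then consists of two arcs, one in each half, joining that point to one point of $\xi=1/2$.
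- $\mathcal C$ meets $\xi=0$ twice. The path from the upper crossing to the lower one has at most two arcs, and it starts and ends in $H_+$. It therefore lies in $H_+$, except possibly for a passage through $O'$. Likewise the return path lies in $H_-$. At most one of the two paths contains $O'$.

In both cases $\mathcal C$ consists of graphs $\xi=\alpha(\zeta)$ and $\xi=-\beta(\zeta)$ over a common interval, with $0\le\alpha,\beta\le1/2$. At each endpoint $\alpha=\beta\in\{0,1/2\}$. At an interior point, $\alpha=\beta$ forces $0<\alpha<1/2$.

Along an arc, $dU(\xi)/d\zeta=\psi(\xi)-\zeta$. The continuous function $D=U(\alpha)-U(\beta)$ thus vanishes at both endpoints and satisfies
$$\frac{dD}{d\zeta}=\psi(\alpha)-\psi(-\beta).$$
This derivative is positive near both endpoints, because $\psi'(0)>0>\psi'(1/2)$. So $D$ is positive just above the lower endpoint and negative just below the upper one. At its first interior zero, $dD/d\zeta\le0$. But there $\alpha=\beta\in(0,1/2)$, and (ii) gives $dD/d\zeta>0$, a contradiction. ∎

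### Proof of Theorem 3

*Step 1: both HCOs approach anti-phase.* Let $W=u^2+v^2+(\zeta_1^2+\zeta_2^2)/\eta$. In $\Omega$, equations (10) and condition (i) give
$$W'\le-2\kappa(u^2+v^2)+2L(|u|+|v|)^2\le-2(\kappa-2L)(u^2+v^2).$$
Hence $\Omega$ is forward invariant. Also,
$$(u\zeta_1+v\zeta_2)'\ge\tfrac12(\zeta_1^2+\zeta_2^2)-\mathrm{const}\cdot(u^2+v^2).$$
For small $\delta>0$, the function $W-\delta(u\zeta_1+v\zeta_2)$ is therefore comparable to $W$, and its derivative is at most a negative constant times itself. So $W$ decays exponentially, uniformly in $\xi$ and $\zeta_0$. The same estimate holds for the linearized equations. Thus $O$ is a hyperbolic sink, and $O'$ a hyperbolic saddle, of the six-dimensional system (10), (11).

*Step 2: the mismatch stays bounded.* By (ii),
$$m=\int_0^1c\,\psi\,d\xi=\int_0^{1/2}c(\xi)\,[\psi(\xi)-\psi(-\xi)]\,d\xi>0 .$$
Let $U_2$ be a periodic primitive of $c\psi-m$. For large $|\zeta_0|$ put $H=\zeta_0+U/\zeta_0+U_2/\zeta_0^2$. Differentiating along (11) gives
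$$H'=-m/\zeta_0+O(\zeta_0^{-2})+O(|u|+|v|).$$
For large $|\zeta_0|$, it follows that $|H|'\le\mathrm{const}\cdot(|u|+|v|)$. The right side is integrable by Step 1. The forward orbit of any compact subset of $\Omega$ therefore lies in a compact subset of $\Omega$.

*Step 3: the attractor.* By Step 1, a complete orbit contained in a compact subset of $\Omega$ has $W=0$, so it solves (13). By Lemma 2 and the Poincaré–Bendixson theorem, it is $O$, or $O'$, or one of the two unstable separatrices of $O'$. Both separatrices are bounded by Step 2, and so both tend to $O$. These four orbits form a compact set $\mathcal A$.

Enlarge $\mathcal K$ so that it contains a neighborhood of $\mathcal A$. The $\omega$-limit set of $\mathcal K$ is compact and invariant, so it lies in $\mathcal A$. The averaged flow therefore maps $\mathcal K$ into its interior at some time $\tau_0$.

Apply the tracking property on successive intervals of length $\tau_0$. For small $\varepsilon$ and small mismatch of mirror conductances, true orbits starting in $\mathcal K$ then stay forever in one compact subset of $\Omega$.

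*Step 4: the full network.* At $O$ and $O'$ the four onsets occur at multiples of $1/4$, so the return map is smooth nearby. Let $\mathcal N$ and $\mathcal N'$ be the neighborhoods of $O$ and $O'$ given by Lemma 1(c). We claim that, for small $\varepsilon$ and small mismatch, every orbit from $\mathcal K$ either enters $\mathcal N$ or eventually remains in $\mathcal N'$.

Suppose not. Then there is a sequence of networks, with $\varepsilon$ and the mismatch tending to zero, and of orbits that avoid $\mathcal N$ and lie outside $\mathcal N'$ at slow times $\tau_n\to\infty$. Shift $\tau_n$ to zero. By the tracking property and the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a complete averaged orbit in $\mathcal A\setminus\{O'\}$. That orbit tends to $O$. Since also $\rho\to0$, the true orbits enter $\mathcal N$, a contradiction.

Orbits that enter $\mathcal N$ converge to the rhythm of Theorem 2. Orbits that eventually remain in $\mathcal N'$ start in a countable union of preimages of a null set. This union is null because the flow is locally bi-Lipschitz. ∎
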